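\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\ol}{\overline}
\newcommand{\KK}{\mathbb K}
\newcommand{\NN}{\mathbb N}
\newcommand{\pp}{\mathfrak p}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[The Noetherian property for partial representations]
{The Noetherian property for partial representations of Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

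\begin{abstract}
The partial representations of a Hopf algebra $H$ are the modules over an algebra $H_{par}$,
which can be infinite dimensional even when $H$ has dimension four. We prove that $H_{par}$ is
Noetherian and satisfies a polynomial identity for every finite dimensional Hopf algebra over any
field. In positive characteristic it is finite over its centre, and in characteristic zero this
can fail. The Noetherian property extends to pointed Hopf algebras of infinite dimension: if $H$
is graded with $H_0=kG$, then $H_{par}$ is universally Noetherian if and only if $H$ is
universally Noetherian and $G$ is finite. The proofs use dilations to realize $H_{par}$ as a
corner in the smash product of $H$ with a braided commutative algebra.
\end{abstract}

\maketitle

\section{Introduction}

When a symmetry is restricted to a subspace which it does not preserve, what remains is a partial
symmetry. This idea entered operator algebras with Exel's work on circle actions \cite{E}. Its
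linear counterpart, the partial representation, was given an algebraic theory by Dokuchaev, Exel
and Piccione \cite{DEP}. They proved that the partial representations of a finite group are the
modules over the algebra of a finite groupoid. Passing from global to partial representations of a
finite group therefore loses no finiteness.

Partial actions of Hopf algebras were defined by Caenepeel and Janssen \cite{CJ}. Alves, Batista
and Vercruysse \cite{ABV1} introduced the corresponding partial modules and showed that they are
the modules over a Hopf algebroid $H_{par}$, with base algebra $A_{par}$. They also found that the
finiteness of the group case breaks down: both algebras are infinite dimensional for Sweedler's
Hopf algebra. In \cite{ABV2} they proved that every partial module can be dilated to a global one,
proposed the size of $A_{par}$ as the measure of how much partiality $H$ admits, and conjectured
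that $H_{par}$ is finite dimensional and semisimple if $H$ is. Without semisimplicity, the basic
question is whether $H_{par}$ obeys any finiteness condition at all.

Later work has concentrated on special classes. Connected Hopf algebras, and cocommutative ones in
characteristic zero, are treated in \cite{FHN}. Simple partial comodules are constructed in
\cite{BHSV}, where $H_{par}$ is computed for some semisimple Hopf algebras of dimension $6$ and
$8$. The work closest to ours is \cite{AAB}. For pointed $H$ with finitely many grouplikes, it
writes $H_{par}$ as a product of matrix algebras over certain smaller algebras, and it determines
these for two examples of rank one. To our knowledge, no chain condition for these smaller
algebras was known in general, even for finite dimensional $H$.

The purpose of this article is to answer the question above. For every finite dimensional Hopf
algebra $H$, over any field, $H_{par}$ is a Noetherian PI algebra (Theorem~\ref{th:finite}). Over
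an algebraically closed field, the dilation of a simple partial module has dimension at most
$\dim H$, and this bound is sharp (Theorem~\ref{th:simple}). In positive characteristic $H_{par}$
is a finite module over its centre (Theorem~\ref{th:centre}), while in characteristic zero there
is a counterexample of dimension $32$.

The Noetherian property is not confined to finite dimensional, or even to PI, Hopf algebras. We
prove it for pointed Hopf algebras with finitely many grouplikes whose associated graded algebra
is universally Noetherian (Theorem~\ref{th:pointed}). For graded pointed Hopf algebras we obtain a
necessary and sufficient condition (Corollary~\ref{co:iff}). Enveloping algebras of finite
dimensional Lie superalgebras, after bosonization, are covered. In the infinite dimensional case
even the finite generation of $A_{par}$ needs an argument.

Our starting point is that the projections occurring in dilations generate an algebra which is
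commutative in the category of Yetter--Drinfeld modules. In the finite dimensional case this is
quantum commutativity in the sense of Cohen and Westreich \cite{CW}. A related smash product,
Morita equivalent to $H_{par}$ for finite dimensional pointed $H$, is constructed by other means
in \cite{BHV}. We use ideas of Skryabin, Van Oystaeyen and Eryashkin on Hopf actions
\cite{SvO,Er}, and of Artin, Tate and Van den Bergh on graded rings \cite{ATV}. For analogues of
Hilbert's basis theorem in symmetric tensor categories, see \cite{V,Co}.

The sections are arranged as follows. In Section~\ref{se:dil} we recall the dilation theorem and
deduce that $H_{par}$ is a corner of a smash product $\Omega\#H$. In Section~\ref{se:inv} we
construct invariants in braided commutative algebras. Section~\ref{se:noeth} contains the
Noetherian theorems. In Section~\ref{se:app} we study simple modules and the centre, and we show
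that the De Concini--Kac algebra $U_q^+$ is a direct factor of $A_{par}$ for the small quantum
Borel algebra.

We work over an arbitrary field $k$, and all antipodes are bijective. Noetherian means left and
right Noetherian. Gradings and filtrations are indexed by $\NN$, and filtrations are exhaustive.
For a graded algebra $C$ we write $C_+=\bigoplus_{i>0}C_i$, and call $C$ connected if $C_0=k$.

\section{Partial modules and their dilations}\label{se:dil}

A \emph{partial representation} of $H$ in an algebra $B$ is a linear map $\pi:H\to B$ with
$\pi(1)=1$ such that, for all $h,l\in H$,
\begin{align*}
\pi(h)\pi(l_{(1)})\pi(S(l_{(2)}))&=\pi(hl_{(1)})\pi(S(l_{(2)})),\\
\pi(h_{(1)})\pi(S(h_{(2)}))\pi(l)&=\pi(h_{(1)})\pi(S(h_{(2)})l),\\
\pi(h)\pi(S(l_{(1)}))\pi(l_{(2)})&=\pi(hS(l_{(1)}))\pi(l_{(2)}),\\
\pi(S(h_{(1)}))\pi(h_{(2)})\pi(l)&=\pi(S(h_{(1)}))\pi(h_{(2)}l).
\end{align*}
The universal one is denoted by $H\to H_{par}$, $h\mapsto[h]$, and \emph{partial modules} are left
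$H_{par}$-modules. The subalgebra $A_{par}$ is generated by the elements
$\varepsilon_h=[h_{(1)}][S(h_{(2)})]$. A linear projection $T$ of an $H$-module $N$ satisfies the
\emph{$c$-condition} if it commutes with all the operators $h_{(1)}TS(h_{(2)})$.

\begin{theorem}[{\cite[Proposition 3.3 and Theorem 4.3]{ABV2}}]\label{th:dil}
If $T$ satisfies the $c$-condition, then $T(N)$ is a partial module, with $[h]m=T(hm)$. Every
partial module $M$ is of this form for a pair $(\ol M,T)$, its standard dilation, such that $M$
generates the $H$-module $\ol M$ and $T$ annihilates no nonzero $H$-submodule of $\ol M$.
\end{theorem}

We encode all dilations in one algebra. A \emph{Yetter--Drinfeld module} is a left $H$-module with
a left coaction $\delta(v)=v_{(-1)}\ot v_{(0)}$ satisfying
\[
\delta(h\tr v)=h_{(1)}v_{(-1)}S(h_{(3)})\ot h_{(2)}\tr v_{(0)}.
\]
These modules form a braided category, with $c(v\ot w)=v_{(-1)}\tr w\ot v_{(0)}$. An algebra in
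this category is \emph{braided commutative} if
\begin{equation}\label{eq:bc}
ab=(a_{(-1)}\tr b)\,a_{(0)}
\end{equation}
for all $a,b$. Applying \eqref{eq:bc} to $a_{(0)}$ gives
\begin{equation}\label{eq:bc2}
ba=a_{(0)}\,(S^{-1}(a_{(-1)})\tr b).
\end{equation}
In particular, coinvariant elements are central, and $H$-stable left ideals are two-sided. For a
Yetter--Drinfeld module $V$, let $\Sym(V)$ be the tensor algebra of $V$ modulo the image of
$\id-c$ on $V\ot V$. It is braided commutative, because the braiding of two tensor powers of $V$
is a composite of elementary braidings.

\begin{defi}
Let $V=\{e_h\mid h\in H\}$ be a copy of $H$, made into a Yetter--Drinfeld module by
\[
l\tr e_h=e_{lh},\qquad \delta(e_h)=h_{(1)}S(h_{(3)})\ot e_{h_{(2)}},
\]
and put $e=e_1$. We define $\Omega=\Omega(H)$ as the quotient of $\Sym(V)$ by the ideal generated
by $H\tr(e^2-e)$.
\end{defi}

As $e^2-e$ is coinvariant, $H\tr(e^2-e)$ is a Yetter--Drinfeld submodule. So $\Omega$ is braided
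commutative and $e$ is a central idempotent of $\Omega$. The defining relations are
\begin{equation}\label{eq:rel}
e_h=e_{h_{(1)}}e_{h_{(2)}},\qquad e_he_l=e_{h_{(1)}S(h_{(3)})l}\,e_{h_{(2)}}.
\end{equation}

\begin{lemma}\label{le:univ}
Let $B$ be an $H$-module algebra and $z\in B$ an idempotent commuting with $H\tr z$. There is a
unique morphism of $H$-module algebras $\Omega\to B$ sending $e$ to $z$.
\end{lemma}

\begin{proof}
The elements $h\tr z$ satisfy the first relation in \eqref{eq:rel}, since $z^2=z$. For the second,
\begin{align*}
(h\tr z)(l\tr z)&=h_{(1)}\tr\big(z\,(S(h_{(2)})l\tr z)\big)
=h_{(1)}\tr\big((S(h_{(2)})l\tr z)\,z\big)\\
&=(h_{(1)}S(h_{(3)})l\tr z)(h_{(2)}\tr z).\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{th:corner}
The $\Omega\#H$-modules are the $H$-modules with a projection satisfying the $c$-condition, the
projection being the action of $e$. The assignment $[h]\mapsto ehe$ defines isomorphisms
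\[
H_{par}\cong e(\Omega\#H)e,\qquad A_{par}\cong e\Omega .
\]
\end{theorem}

\begin{proof}
In $\Omega\#H$ we have $e_h=h_{(1)}eS(h_{(2)})$. Hence $e$ satisfies the $c$-condition on every
module. Conversely, given $(N,T)$, apply Lemma~\ref{le:univ} to $T\in\End_k(N)$, with the adjoint
action of $H$. This makes $N$ an $\Omega\#H$-module.

Theorem~\ref{th:dil}, applied to the regular module, shows that $h\mapsto ehe$ is a partial
representation in $e(\Omega\#H)e$. The resulting map from $H_{par}$ is surjective, because $H$ and
$e$ generate $\Omega\#H$. Now take $M=H_{par}$. The algebra $e(\Omega\#H)e$ acts on $e\ol M=M$,
and $ehe$ acts as left multiplication by $[h]$. So the map is injective. It sends $\varepsilon_h$
to $ee_h$, which gives the second isomorphism.
\end{proof}

\begin{exmp}
For a finite group $G$, the algebra $\Omega(kG)$ consists of the functions on the set of subsets
of $G$, and $e$ is the indicator function of the subsets containing $1$. Theorem~\ref{th:corner}
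then gives the groupoid algebra of \cite{DEP}.
\end{exmp}

\section{Invariants of braided commutative algebras}\label{se:inv}

In this section $H$ is finite dimensional. Yetter--Drinfeld modules are then the modules over the
Drinfeld double $D$, compatibly with tensor products, and the braiding is the flip composed with
the action of a fixed element of $D\ot D$. We call $D$-submodules \emph{stable}. The
$D$-invariants of a braided commutative algebra $C$ form a central subalgebra $C^D$.

We need the following standard facts about a finitely generated PI algebra $E$; see \cite{R}, and
\cite{Br} for the nilpotence of the radical.
\begin{enumerate}[(P1)]
\item $E$ has the ascending chain condition on prime ideals, and every proper ideal $I$ contains a
finite product of prime ideals containing $I$.
\item If $E$ is prime with centre $Z$, then $\operatorname{Frac}(Z)\ot_ZE$ is a finite dimensional
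simple algebra over $\operatorname{Frac}(Z)$ (Posner's theorem).
\item Simple $E$-modules are finite dimensional, and the Jacobson radical of $E$ is nilpotent.
\end{enumerate}
The first lemma is a codimension count in the manner of Regev; compare \cite{BGZ}.

\begin{lemma}\label{le:PI}
If $C$ is braided commutative, then $C$, $C\#H$ and $C\#D$ are PI algebras.
\end{lemma}

\begin{proof}
Let $\mu:C^{\ot m}\to C$ be the multiplication. By repeated use of \eqref{eq:bc}, for each
$\sigma\in S_m$ there is $\beta_\sigma\in D^{\ot m}$ such that
\[
a_{\sigma(1)}\cdots a_{\sigma(m)}=\mu\big(\beta_\sigma\tr(a_1\ot\cdots\ot a_m)\big)
\quad\text{for all }a_1,\dots,a_m\in C.
\]
If $m!>(\dim D)^m$, the $\beta_\sigma$ are linearly dependent, and a dependence is a multilinear
identity of $C$. The smash products are free of finite rank over $C$. So they embed in matrix
algebras over $C$, which are PI.
\end{proof}

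The next lemma is a special case of results in \cite{SvO}. We include a short proof.

\begin{lemma}\label{le:simple}
Let $D$ be any finite dimensional Hopf algebra, acting $\KK$-linearly on a finite dimensional
algebra $Q$ over a field $\KK\supseteq k$. If the product of any two nonzero stable ideals of $Q$
is nonzero, then $Q$ has no nonzero proper stable ideal.
\end{lemma}

\begin{proof}
Let $\rho:Q\to Q\ot D^*$ be the algebra map given by the action, and $d=\dim D$. For a $Q$-module
$M$, let $Q$ act on $\Phi(M)=M\ot D^*$ through $\rho$. The annihilator of $\Phi(M)$ is the largest
stable ideal annihilating $M$. The functor $\Phi$ is exact, $M$ is a quotient of $\Phi(M)$, and
$\Phi^2(M)\cong\Phi(M)^d$ because $D^*\ot D^*$ is a free $D^*$-module. So the rational matrix $P$
of $\Phi/d$, in the basis of simple modules of the Grothendieck group, is idempotent, with
nonnegative entries and positive diagonal.

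Let $J$ be a proper stable ideal, and $\mathcal S\ne\emptyset$ the set of simple modules that it
annihilates. The span of $\mathcal S$ is preserved by $\Phi$, so
$P=\left(\begin{smallmatrix}P_1&P_2\\0&P_3\end{smallmatrix}\right)$. From $P_1^2=P_1$ and
$P_1P_2+P_2P_3=P_2$ we get $P_1P_2P_3=0$. Positivity forces $P_2=0$.

Some product of maximal ideals of $Q$ is zero. By the hypothesis, $\Phi(M)$ is therefore faithful
for some simple $M$. Every simple module is then a composition factor of $\Phi(M)$, so $P_2=0$
implies $M\in\mathcal S$. Hence $J$ annihilates $\Phi(M)$, and $J=0$.
\end{proof}

When $D$ is not semisimple, invariants cannot be produced by averaging. The following proposition
supplies a substitute. Its proof is close in spirit to the study of quotient rings in \cite{Er}.

\begin{proposition}\label{pr:inv}
Let $C$ be a finitely generated braided commutative algebra. Let $J\neq0$ be a stable ideal which
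contains no nonzero stable ideal of square zero. Then there is $\phi\in C\#D$ whose action on $C$
satisfies
\[
\phi(C)\subseteq J\cap C^D,\qquad \phi(1)\neq0 .
\]
\end{proposition}

\begin{proof}
The algebra $E=C\#D$ is finitely generated and PI. The $E$-submodules of $C$ are its stable
two-sided ideals. By (P1), every nonzero $E$-module has a nonzero submodule annihilated by a prime
ideal containing the annihilator of the module. Choose $\pp$ maximal among the primes annihilating
a nonzero submodule of $J$, and let $M$ be such a submodule. Then every nonzero submodule of $M$
has annihilator exactly $\pp$. In particular $M$ is torsion-free over the centre $Z$ of $E/\pp$.
Put $\KK=\operatorname{Frac}(Z)$ and $\Sigma=\KK\ot_ZE/\pp$, a finite dimensional simple
$\KK$-algebra.

The stable ideal $C\cap\pp=\{a\in C\mid aM=0\}$ meets $M$ in an ideal of square zero, hence
trivially. So $M$ embeds in $C'=C/(C\cap\pp)\subseteq\Sigma$. Let $Q=\KK C'\subseteq\Sigma$. The
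adjoint action of $D$ on $\Sigma$ is $\KK$-linear, preserves $Q$, and extends the action on $C'$.
If $I$ is a nonzero stable ideal of $Q$, then $I\Sigma$ is a two-sided ideal of $\Sigma$, so
$I\Sigma=\Sigma$. Products of nonzero stable ideals of $Q$ are therefore nonzero, and the same
follows for $C'$. By Lemma~\ref{le:simple}, $\KK M=Q$.

The algebra $E$ acts $\KK$-linearly on $Q$ by $(a\#d)q=a(d\tr q)$, with $M\subseteq C'$ as
submodules. As $\pp$ annihilates $M$, it annihilates $Q$, and so $C'$ is an $E/\pp$-module. From
now on, $Z$ acts on $C'$ through this module structure.

Any two nonzero submodules of $C'$ have nonzero intersection. The $Z$-torsion submodule meets $M$
trivially, so it is zero. For the same reason the semisimple $\Sigma$-module $W=\KK\ot_ZC'$ is
simple, and $W=\KK\ot_ZM$. Choose $0\neq\zeta\in Z$ such that $w=\zeta\cdot1$ lies in $M$. Since
$\zeta$ commutes with $D$, the element $w$ is a nonzero invariant of $M$.

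Let $\Delta=\End_\Sigma(W)$, so that $\Sigma=\End_\Delta(W)$. Then $\Sigma$ contains a projection
of $W$ onto $\Delta\cdot1$, and this subspace consists of invariants. Clearing denominators, we
find $\psi\in E$ that maps $C'$ into $(C')^D$ and does not annihilate $1\in C'$. Put $\phi=w\psi$.
Then $\phi(C)\subseteq wC\subseteq M$. The elements of $\phi(C)$ are invariant, since their images
in $C'$ are. Finally, the image of $\phi(1)$ in $C'$ is a product of two nonzero invariants. Each
of them generates a nonzero stable ideal, so the product is nonzero.
\end{proof}

\begin{corollary}\label{co:alt}
Let $C$ be a finitely generated braided commutative algebra with a grading preserved by $D$, and
suppose $C_+\ne0$. Then, for some $d>0$, the component $C_d$ contains either a nonzero finite
dimensional stable subspace $W$ with $W^2=0$, or an invariant which is not nilpotent.
\end{corollary}

\begin{proof}
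Suppose that $C_+$ contains a stable ideal $I\neq0$ with $I^2=0$. Let $a$ be the component of
highest degree of a nonzero element of $I$. Then $W=D\tr a$ has square zero. If there is no such
$I$, then Proposition~\ref{pr:inv} gives a nonzero invariant in $C_+$. Its homogeneous components
are invariant. If a nonzero component is nilpotent, its last nonzero power spans a subspace $W$ as
required.
\end{proof}

\section{The Noetherian property}\label{se:noeth}

Following \cite{ASZ}, we call an algebra $C$ \emph{universally Noetherian} if $C\ot\Lambda$ is
left (resp.\ right) Noetherian for every left (resp.\ right) Noetherian algebra $\Lambda$.
Finitely generated commutative algebras are examples. The property passes to quotients, finite
products, tensor products, corners $eCe$, and overrings which are finite modules on both sides. It
also passes from $\gr C$ to a filtered algebra $C$. We record three more standard facts; the first
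is essentially \cite[Lemma 8.2]{ATV}.

\begin{lemma}\label{le:UN}
In each of the following cases, $C$ is universally Noetherian.
\begin{enumerate}[(i)]
\item $C$ is graded, $z$ is central and homogeneous of positive degree, and $C/zC$ is universally
Noetherian.
\item $W\subseteq C$ is finite dimensional, $WC=CW$, $W^2=0$, and $C/WC$ is universally
Noetherian.
\item $C$ is a subalgebra of a universally Noetherian algebra $C'$, and a direct summand of $C'$
both as a left and as a right $C$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue on the left, and put $\Gamma=C\ot\Lambda$.

(i) It suffices to show that graded left ideals of $\Gamma$ are finitely generated. If not, let
$L$ be a maximal counterexample. Graded submodules of $\Gamma/L$, and hence of $z\Gamma/zL$, are
finitely generated. So is $L/(L\cap z\Gamma)$. Thus $L/zL$ is finitely generated, and by induction
on the degree so is $L$.

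(ii) The ideal $W\Gamma$ is a finitely generated module over $\Gamma/W\Gamma$.

(iii) Every left ideal $L$ of $\Gamma$ satisfies $L=\Gamma\cap(C'\ot\Lambda)L$.
\end{proof}

\subsection{A criterion}

Let $H=\bigoplus H_i$ be a graded Hopf algebra, with projection $\pr:H\to H_0$. The following
freeness result is of a familiar kind; for pointed Hopf algebras see \cite{Ma}.

\begin{lemma}\label{le:coideal}
Let $K\subseteq H$ be a connected graded subalgebra with $\Delta(K)\subseteq H\ot K$. Then $H$ is
a free left and right $K$-module, with bases containing $1$.
\end{lemma}

\begin{proof}
Let $\pi:H\to\ol H=H/HK_+$ be the projection, and $Y\ni1$ a graded complement of $HK_+$. By
induction on the degree, $H=YK$. Suppose $\sum y^ia^i=0$, where the $y^i\in Y$ are homogeneous and
linearly independent and the $a^i\in K$ are nonzero. Applying $(\id\ot\pi)\Delta$ gives
$\sum y^i_{(1)}a^i\ot\pi(y^i_{(2)})=0$. If $d$ is the largest degree of the $y^i$, the component
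in $H\ot\ol H_d$ reads
\[
\sum_{\deg y^i=d}\pr(y^i_{(1)})\,a^i\ot\pi(y^i_{(2)})=0 .
\]
The map $h\ot\pi(y)\mapsto\pr(y_{(1)})h\ot\pi(y_{(2)})$ is well defined, because
$(\pr\ot\id)\Delta(K_+)\subseteq H_0\ot K_+$. It has a left inverse, given by the same formula
with $S^{-1}\circ\pr$ in place of $\pr$. Hence $\sum_{\deg y^i=d}a^i\ot\pi(y^i)=0$, a
contradiction. For the other side, use $H/K_+H$, multiplication by $\pr(y_{(1)})$ on the right,
and $S$ in place of $S^{-1}$.
\end{proof}

A Yetter--Drinfeld algebra $B$ over $H$ is \emph{graded} if it is a graded algebra with
$H_i\tr B_j\subseteq B_{i+j}$ and $\delta(B_j)\subseteq\sum_iH_i\ot B_{j-i}$.

\begin{proposition}\label{pr:crit}
Let $H$ be a universally Noetherian graded Hopf algebra with $\dim H_0<\infty$. Let $B$ be a
finitely generated graded braided commutative algebra over $H$, such that $B_0$ is spanned by
finitely many coinvariant idempotents. Then $B$ is universally Noetherian.
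\end{proposition}

\begin{proof}
The idempotents in $B_0$ are central. So $B$ is a finite product of connected graded algebras, and
its homogeneous components are finite dimensional. Call an ideal of $B$ \emph{admissible} if it is
graded, an $H$-subcomodule and an $H_0$-submodule. We do not ask that it be an $H$-submodule.

Suppose that $B$ is not universally Noetherian. Connected graded Noetherian algebras are finitely
presented, so an admissible ideal with Noetherian quotient is finitely generated. By Zorn's lemma
there is therefore an admissible ideal $J$ which is maximal subject to $C=B/J$ not being
universally Noetherian. The algebra $C$ is an $H$-comodule algebra and an $H_0$-module algebra.
Put
\[
C^\circ=\{a\in C\mid\delta(a)\in H_0\ot C\}.
\]
This is a graded subalgebra and a Yetter--Drinfeld algebra over $H_0$. If $\tilde a\in B$ lifts
$a\in C^\circ$, then $\delta(\tilde a)\in H_0\ot B+H\ot J$. Consequently \eqref{eq:bc}, and with
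it \eqref{eq:bc2}, holds for all $a\in C^\circ$ and $b\in C$. It follows that every graded
Yetter--Drinfeld submodule $W$ of $C^\circ$ satisfies $WC=CW$, and that the preimage of $WC$ in
$B$ is admissible. By maximality, $C/WC$ is universally Noetherian whenever $W\neq0$.

We claim that $C^\circ=C_0$. Otherwise, apply Corollary~\ref{co:alt}, over $H_0$, to the
subalgebra generated by a nonzero component $C^\circ_d$ with $d>0$. In the first alternative,
Lemma~\ref{le:UN}(ii) shows that $C$ is universally Noetherian. In the second, we get a nonzero
homogeneous invariant $z$ of positive degree. It is central in $C$ by \eqref{eq:bc}, and
Lemma~\ref{le:UN}(i) gives the same conclusion. Both contradict the choice of $J$, which proves
the claim.

Let $p$ be a primitive idempotent of $C_0$, and $\chi:pC\to k$ the projection onto degree zero.
Then
\[
\theta=(\id\ot\chi)\delta:pC\to H
\]
is a morphism of graded $H$-comodule algebras. Its kernel is a graded subcomodule contained in
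$C_+$. A nonzero element of the kernel of least degree would lie in $C^\circ$, so $\theta$ is
injective. By Lemmas~\ref{le:coideal} and~\ref{le:UN}(iii), $pC$ is universally Noetherian. As $C$
is the product of the algebras $pC$, we have reached a contradiction.
\end{proof}

\subsection{Finite dimensional Hopf algebras}

\begin{theorem}\label{th:finite}
Let $H$ be a finite dimensional Hopf algebra over any field. Then $H_{par}$, $A_{par}$ and
$\Omega\#H$ are finitely generated, universally Noetherian PI algebras.
\end{theorem}

\begin{proof}
Finite generation is clear from the definitions. Place $H$ in degree zero and grade $\Sym(V)$ by
tensor degree. By Proposition~\ref{pr:crit}, $\Sym(V)$ is universally Noetherian. Hence so are its
quotient $\Omega$ and the finite extension $\Omega\#H$. They are PI by Lemma~\ref{le:PI}. Now
apply Theorem~\ref{th:corner}.
\end{proof}

\subsection{Pointed Hopf algebras}

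If $H$ is infinite dimensional, then $\Sym(V)$ is not finitely generated and the preceding proof
does not apply. We grade by the degree in $H$ instead, and use the idempotent relation to discard
all but finitely many generators.

\begin{proposition}\label{pr:fg}
Let $H$ be a Noetherian graded Hopf algebra with $H_0=kG$ for a finite group $G$. Then
$\deg e_h=\deg h$ makes $\Omega$ a finitely generated graded Yetter--Drinfeld algebra, and
$\Omega_0$ is spanned by finitely many coinvariant idempotents.
\end{proposition}

\begin{proof}
The relations \eqref{eq:rel}, the action and the coaction are homogeneous. The algebra $\Omega_0$
is generated by the $e_g$ with $g\in G$, which are coinvariant, hence central, idempotents. Let
$p$ be a primitive idempotent of $\Omega_0$ and put $U=p\Omega$. Since $U$ is connected, it
suffices to show that $U_+/U_+^2$ is finite dimensional.

Write the image of $pe_h$ in $U/U_+^2=k\oplus U_+/U_+^2$ as $\lambda(h)+\mu(h)$. Then
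$\lambda(H_+)=0$, and $\mu:H\to U_+/U_+^2$ is surjective. The first relation in \eqref{eq:rel}
gives the convolution identities
\[
\lambda*\lambda=\lambda,\qquad \mu=\lambda*\mu+\mu*\lambda .
\]
Thus $L(h)=\lambda(h_{(1)})h_{(2)}$ and $R(h)=h_{(1)}\lambda(h_{(2)})$ are commuting projections
of $H$. They preserve degrees, and $\mu=\mu\circ(L+R)$. Composing with $LR$ gives
$\mu\circ LR=0$, and therefore
\[
\mu=\mu\circ(L-R)^2 .
\]
So the graded subspace $Y=(L-R)(H)$ satisfies $\mu(H_m)=\mu(Y_m)$ for all $m$.

Acting with $h$ on the identity $ee_l=e_le$ gives
$e_{h_{(1)}}e_{h_{(2)}l}=e_{h_{(1)}l}e_{h_{(2)}}$. For $l\in H_+$ this becomes
\[
\lambda(h_{(1)})\mu(h_{(2)}l)=\mu(h_{(1)}l)\lambda(h_{(2)}),
\]
which says that $\mu(YH_+)=0$. The right ideal $YH$ is generated by finitely many homogeneous
elements of $Y$. Hence $Y_m\subseteq YH_+$, and so $\mu(H_m)=0$, for all large $m$. Each $H_m$ is
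finite dimensional, because $H$ is Noetherian and $H_0$ is finite dimensional. This completes the
proof.
\end{proof}

A \emph{Hopf filtration} is an algebra and coalgebra filtration $F_0\subseteq F_1\subseteq\cdots$
of $H$ which is preserved by the antipode. The coradical filtration of a pointed Hopf algebra is
an example.

\begin{theorem}\label{th:pointed}
Let $H$ have a Hopf filtration such that $F_0=kG$ for a finite group $G$ and $\gr H$ is
universally Noetherian. Then $A_{par}$ is finitely generated, and $A_{par}$, $H_{par}$ and
$\Omega\#H$ are universally Noetherian.
\end{theorem}

\begin{proof}
By Propositions~\ref{pr:fg} and~\ref{pr:crit}, $\Omega(\gr H)$ is finitely generated and
universally Noetherian. Filter $\Omega=\Omega(H)$ by giving $e_h$ degree at most $i$ for
$h\in F_i$. The symbols of the $e_h$ satisfy the relations \eqref{eq:rel} for $\gr H$. So
$\gr\Omega$ is a quotient of $\Omega(\gr H)$. Hence $\Omega$ and $A_{par}\cong e\Omega$ are
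finitely generated and universally Noetherian.

Next filter $\Omega\#H$ by the subspaces $\Omega\ot F_i$. The associated graded algebra is
$\Omega\#\gr H$, where $\gr H$ acts on $\Omega$ through $\pr:\gr H\to kG$. We have a $G$-grading
$\gr H=\bigoplus_gH^g$, where $H^g$ consists of the $h$ with $(\pr\ot\id)\Delta(h)=g\ot h$. For
$h\in H^g$ and $a\in\Omega$, the multiplication rule is $ha=(g\tr a)h$. Therefore $\Omega\#\gr H$
is isomorphic to the subalgebra
\[
\bigoplus_{g\in G}(\Omega\#g)\ot H^g\ \subseteq\ (\Omega\#kG)\ot\gr H .
\]
The algebra on the right is universally Noetherian, and $\bigoplus_{g\ne g'}(\Omega\#g)\ot H^{g'}$
is a complementary sub-bimodule. By Lemma~\ref{le:UN}(iii), $\Omega\#\gr H$ is universally
Noetherian. So are $\Omega\#H$ and its corner $H_{par}$.
\end{proof}

\begin{corollary}\label{co:iff}
Let $H$ be a graded Hopf algebra with $H_0=kG$ for a group $G$. Then $H_{par}$ is universally
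Noetherian if and only if $H$ is universally Noetherian and $G$ is finite.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{th:pointed}. For necessity, note first that $H$ is a quotient of
$H_{par}$. Next let $H$ act on $kG$ through $\pr$, and let $g\neq1$. The coordinate projection
onto the span of $1$ and $g^{-1}$ satisfies the $c$-condition. In the resulting partial module,
the vector $1$ is fixed by $\varepsilon_g$ and annihilated by $\varepsilon_{g'}$ for all
$g'\neq1,g$. So if $G$ is infinite, the left ideal generated by the $\varepsilon_g$ with $g\neq1$
is not finitely generated.
\end{proof}

\begin{corollary}
Let $H$ be as in Theorem~\ref{th:finite} or Theorem~\ref{th:pointed}. Then every submodule of a
finitely generated partial module is finitely generated. For every symmetric partial action of $H$
on a unital algebra $A$, the subalgebra generated by $H\cdot1_A$ is finitely generated and
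Noetherian.
\end{corollary}

\begin{proof}
The first statement is immediate. For the second, $A$ is a partial module \cite{ABV1}, on which
$\varepsilon_h$ acts as left multiplication by $h\cdot1_A$. The subalgebra in question is
therefore a quotient of $A_{par}$.
\end{proof}

\begin{exmp}
Let $k=\mathbb C$. Theorem~\ref{th:pointed} applies to $U(\mathfrak g)\#k\mathbb Z_2$ for every
finite dimensional Lie superalgebra $\mathfrak g$, with the Poincar\'e--Birkhoff--Witt filtration.
It also applies to the De Concini--Kac quantum group at a root of unity of odd order $\ell>3$
prime to $3$, taken modulo the relations $K_i^\ell=1$ and filtered by the degree in the root
generators. In both cases $\gr H$ is a finite module over a finitely generated central subalgebra;
for the second case see \cite{DCP}.
\end{exmp}

\section{Simple modules and the centre}\label{se:app}

From now on $H$ has finite dimension $n$, and $D$ is its Drinfeld double.

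\subsection{Simple partial modules}

\begin{theorem}\label{th:simple}
\begin{enumerate}[(i)]
\item Every simple partial module is finite dimensional. The algebra $H_{par}$ is finite
dimensional if and only if there are finitely many simple partial modules up to isomorphism.
\item If $k$ is algebraically closed and $M$ is a simple partial module, then $\dim\ol M\le n$. If
$n>1$, then $\dim M\le n-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The first statement is (P3). If there are finitely many simple modules, the Jacobson radical
has finite codimension. It is also nilpotent and finitely generated as a left ideal, so $H_{par}$
is finite dimensional. The converse is clear.

(ii) Let $N$ be a nonzero $\Omega\#H$-submodule of $\ol M$. By Theorem~\ref{th:dil} we have
$eN\ne0$, so $eN=M$ and $N=\ol M$. Thus $\ol M$ is simple, and finite dimensional by (P3). Let $C$
be the image of $\Omega$ in $\End_k(\ol M)$. Every nonzero $H$-stable ideal $I$ of $C$ satisfies
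$I\ol M=\ol M$. By Lemma~\ref{le:simple}, applied to $H$, it follows that $I=C$. Moreover
$H$-stable left ideals of $C$ are two-sided, as this holds in $\Omega$. So both $C$ and $\ol M$
are simple $C\#H$-modules, and Burnside's theorem gives
\[
(\dim C)^2\le n\dim C,\qquad(\dim\ol M)^2\le n\dim C .
\]
Hence $\dim\ol M\le n$. If $M=\ol M$, then $e$ acts as the identity, so $C=k$ and
$\dim M\le\sqrt n$. This proves the last statement.
\end{proof}

Both bounds are attained by every nontrivial finite group algebra: take $\ol M=kG$ and project
onto the span of all group elements but one.

\subsection{The centre}

\begin{lemma}\label{le:lift}
Let $\operatorname{char}k=p>0$, let $C$ be a quotient of $\Sym(V)$ by a stable ideal, and let $J$
be a stable ideal of $C$. If $y\in C$ is invariant modulo $J$, then some power $y^{p^r}$ is
congruent modulo $J$ to an element of $C^D$.
\end{lemma}

\begin{proof}
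We may assume $J\neq0$. Since $\Sym(V)$ is Noetherian, we may also assume the result for all
proper stable quotients of $C$. Let $J'\subseteq J$ be any nonzero stable ideal. After replacing
$y$ by an element congruent to some $y^{p^r}$ modulo $J$, we can then suppose that $y$ is
invariant modulo $J'$. We choose $J'$ in one of two ways.

Suppose first that we can choose $J'$ with square zero. As $\delta(y)\in1\ot y+H\ot J'$, equation
\eqref{eq:bc} shows that $y$ commutes with $J'$. The algebra map $\rho:C\to C\ot D^*$ satisfies
$\rho(y)=y\ot1+\nu$ with $\nu\in J'\ot D^*$. The two summands commute and $\nu^2=0$. So
$\rho(y^p)=y^p\ot1$, and $y^p$ is invariant.

Otherwise take $\phi$ from Proposition~\ref{pr:inv}, and put $w=\phi(1)\in J\cap C^D$. The stable
ideal $\{a\in wC\mid wa=0\}$ lies in $J$ and has square zero, so it is zero. In particular
$J'=w^2C$ is nonzero. As $y$ is invariant modulo $J'$, we have $\phi(y)=wy+w^2c$ for some
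$c\in C$. Put $y'=y+wc$. Then $wy'$ is invariant. For $d\in D$ with $\epsilon(d)=0$, the element
$d\tr y'$ lies in $wC$ and is annihilated by $w$, so it vanishes. Thus $y'$ is an invariant
congruent to $y$ modulo $J$.
\end{proof}

\begin{theorem}\label{th:centre}
If $H$ is a finite dimensional Hopf algebra in positive characteristic, then $H_{par}$ is a finite
module over a finitely generated central subalgebra.
\end{theorem}

\begin{proof}
Let $C=\Sym(V)$, and let $I$ be the ideal generated by the homogeneous invariants of positive
degree. Finitely many of them, say $z_1,\dots,z_s$, generate $I$. Choose a graded stable ideal
$N\supseteq I$ which is maximal subject to $N/I$ being nilpotent. Suppose that $N\ne C_+$, and
apply Corollary~\ref{co:alt} to $C/N$. The first alternative contradicts the maximality of $N$. So
$C/N$ has a homogeneous invariant of positive degree which is not nilpotent. By
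Lemma~\ref{le:lift}, one of its powers lifts to an invariant of $C$, which we may take homogeneous
of the same degree. This lift lies in $I\subseteq N$, a contradiction.

Hence $N=C_+$, and $C/I$ is finite dimensional. By induction on the degree, $C$ is a finite module
over $k[z_1,\dots,z_s]$. The images of the $z_i$ are central in $\Omega$ and $H$-invariant, so
they are central in $\Omega\#H$. The result follows from Theorem~\ref{th:corner}.
\end{proof}

The assumption on the characteristic cannot be dropped.

\begin{exmp}
Let $\operatorname{char}k=0$. Let $H$ be generated by commuting grouplikes $g_1,g_2$ of order two
and elements $x_1,x_2$ with $\Delta(x_i)=x_i\ot1+g_i\ot x_i$, subject to
\begin{gather*}
g_1x_1=-x_1g_1,\quad g_1x_2=x_2g_1,\quad g_2x_1=-x_1g_2,\quad g_2x_2=-x_2g_2,\\
x_1^2=x_2^2=0,\qquad x_1x_2x_1x_2+x_2x_1x_2x_1=0 .
\end{gather*}
This is the $32$-dimensional bosonization of a Nichols algebra of type $A_2$ at $q=-1$. We show
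that $H_{par}$ is not a finite module over its centre. The construction extends Zhu's example of
an action which is not integral over its invariants \cite{Z}.

Consider the commutative algebra $B=k[y,\eta,u]/(\eta^2,u^2-1)$. Let $g_1$ change the sign of
$\eta$ and fix $y$ and $u$. Let $g_2$ change the signs of $y$ and $u$ and fix $\eta$. Put
\[
x_1\tr b=\eta\,\frac{\partial b}{\partial y},\qquad x_2\tr b=y\,(b-g_2\tr b).
\]
These are skew derivations of the required types, and they commute with the $g_i$ as prescribed.
We have $x_2^2=0$ on $B$, because $x_2\tr b$ is fixed by $g_2$. The ideal $\eta B$ contains the
image of $x_1$, is preserved by $x_2$ and is annihilated by $x_1$. So $x_1^2$ and $x_1x_2x_1$ act
as zero. Thus $B$ is an $H$-module algebra.

Since $x_2\tr u=2yu$ and $x_1\tr y=\eta$, the idempotent $z=(1+u)/2$ generates $B$ as a module
algebra. By Lemma~\ref{le:univ} and Theorem~\ref{th:corner}, $z(B\#H)z$ is a quotient of
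$H_{par}$. As $z+g_2zg_2=1$, we have $B\#H\cong M_2(z(B\#H)z)$. If $H_{par}$ were finite over its
centre, the same would hold for $B\#H$. The centre of $B\#H$ acts on the cyclic module $B$ through
multiplication by invariants, so $B$ would be a finite $B^H$-module. But
$B^H\subseteq\ker x_1=k[u]+\eta B$, and $B/\eta B$ is not finite over $k[u]$.
\end{exmp}

\subsection{The De Concini--Kac algebra}

We end by identifying a large factor of $A_{par}$ for small quantum groups. Let $k=\mathbb C$, let
$(a_{ij})$ be a Cartan matrix of finite type and rank $r$, symmetrized by $(d_i)$, and let $q$ be
a root of unity of odd order $\ell>3$ prime to $3$. The De Concini--Kac algebra $U_q^+$ is
generated by $x_1,\dots,x_r$, subject to the quantum Serre relations. Let $G=(\mathbb Z/\ell)^r$,
with basis $g_1,\dots,g_r$, and form the Hopf algebra $U_q^+\#kG$, where
\[
g_ix_j=q^{d_ia_{ij}}x_jg_i,\qquad\Delta(x_i)=x_i\ot1+g_i\ot x_i .
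\]
The $\ell$-th powers of the root vectors generate a central Hopf subalgebra $Z$ of $U_q^+\#kG$,
contained in $U_q^+$ \cite{DCP}. The quotient by the augmentation ideal of $Z$ is the finite
dimensional Hopf algebra $u_q(\mathfrak b)$.

\begin{proposition}
For $H=u_q(\mathfrak b)$, the algebra $U_q^+$ is a direct factor of $A_{par}$.
\end{proposition}

\begin{proof}
The elements $p_g=e_g\prod_{g'\ne g}(1-e_{g'})$ are orthogonal central idempotents of $\Omega$,
with $g'\tr p_g=p_{g'g}$. Their sum $f$ is $G$-invariant. Also $x_i\tr f=2f(x_i\tr f)$, which
forces $x_i\tr f=0$. So $f\Omega$ is an $H$-module algebra, generated by $fe=p_1$.

For $b\in f\Omega$, apply $x_i$ to $p_gb=bp_g$, multiply by $p_g$ and sum over $g$. Since
$g_i\neq1$, we obtain
\[
x_i\tr b=y_ib-(g_i\tr b)y_i,\qquad\text{where }y_i=\sum_gp_g(x_i\tr p_g).
\]
Moreover $g_j\tr y_i=q^{d_ja_{ji}}y_i$. Hence $k\langle x_1,\dots,x_r\rangle\#kG$ acts on
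$f\Omega$ by the adjoint action, through its map to $f\Omega\#kG$ given by $x_i\mapsto y_i$. A
Serre element $s$ satisfies $\Delta(s)=s\ot1+g_s\ot s$ with $g_s=g_i^{1-a_{ij}}g_j\ne1$. Therefore
\[
0=p_g(s\tr p_g)=p_g\big(s(y)p_g-p_{g_sg}\,s(y)\big)=p_g\,s(y)
\]
for all $g$, and $s(y)=0$. We obtain an algebra map from $B=k^G\ot U_q^+$ to $f\Omega$, sending
the minimal idempotents of $k^G$ to the $p_g$ and $x_i$ to $y_i$. Its image is $H$-stable and
contains $p_1$, so the map is surjective.

Conversely, let $G$ act diagonally on $B$. The adjoint action of $U_q^+\#kG$ on $B\#kG$ preserves
$B$. As $Z$ is central in $B\#kG$, it acts through its counit, so $B$ is an $H$-module algebra.
Apply Lemma~\ref{le:univ} to the minimal idempotent of $k^G$ at $1$. The resulting map
$\Omega\to B$ sends $f$ to $1$, the $p_g$ to the minimal idempotents, and $y_i$ to $x_i$. Hence
$f\Omega\cong B$. So $p_1\Omega\cong U_q^+$, and this is a direct factor of
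$e\Omega\cong A_{par}$.
\end{proof}

\end{document}
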